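\documentclass[leqno,11pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\st}{\,:\,}
\begin{document}
\subjclass[2020]{52B20 (Primary); 14M25, 14J45 (Secondary)}
\title[Vertex-transitive smooth Fano polytopes]{On the classification of vertex-transitive\\ smooth Fano polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A toric Fano manifold is the general fibre of a Mori fibre space exactly when its polytope is vertex-transitive. These polytopes are classified in every dimension, and for arbitrary symmetry groups, when a centred primitive collection carries at most three divisor classes, or is parallel to sufficiently many others. The Voskresenski\u{\i}--Klyachko classification of centrally symmetric smooth Fano polytopes is also extended to symmetries of order three.
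\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}
Codogni, Fanelli, Svaldi and Tasin~\cite{CFST16,CFST18} asked which Fano manifolds are \emph{fibre-like}, i.e.\ occur as the general fibre of a Mori fibre space. For toric manifolds this is a question about lattice polytopes, and we treat it as such.

Let $N\cong\Z^d$ be a lattice with dual $M$. A lattice polytope $Q\subset N_\R$ with the origin in its interior is a \emph{smooth Fano polytope} if the vertices of each facet form a basis of $N$. Its face fan defines a toric Fano manifold $X_Q$, and free sums of polytopes correspond to products. We write $V$ for the vertex set, and $D_v\in\Pic(X_Q)$ for the divisor class attached to $v\in V$.
\begin{itemize}
\item $Q$ is \emph{vertex-transitive} if its group of lattice automorphisms acts transitively on $V$.
\item Two vertices $v,w$ are \emph{equivalent} if $D_v=D_w$.
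\item A \emph{primitive collection} is a minimal subset of $V$ which does not span a proper face. It is \emph{centred} if its elements sum to zero.
\end{itemize}

The manifold $X_Q$ is fibre-like if and only if $Q$ is vertex-transitive~\cite{CFST16}. The classification of these polytopes was begun in~\cite{CFST16,CFST18}, where the centrally symmetric case and the dimensions $d\leq8$ are treated. The former rests on a theorem of Voskresenski\u{\i} and Klyachko~\cite{VK85}: a centrally symmetric smooth Fano polytope is a free sum of segments and of del Pezzo polytopes $\mathrm{conv}\{\pm e_1,\ldots,\pm e_{2j},\pm(e_1+\cdots+e_{2j})\}$. The generalisations of this theorem by Ewald~\cite{Ewa88}, Casagrande~\cite{Cas03} and Nill~\cite{Nil06} all require pairs of opposite vertices.

Our first result replaces pairs by triples. For $k\geq2$ and $p+q\geq2$, consider the non-negative $k\times(p+q)$ matrices satisfying:
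\begin{equation}\label{eq:transport}
\sum_{i=1}^k y_{ib}=k\ \text{ for all }b,\qquad\sum_{b\leq p}y_{ib}-\sum_{b>p}y_{ib}=p-q\ \text{ for all }i.
\end{equation}
They form a polytope. Take the all-ones matrix as the origin, and let $Q_k(p,q)$ be the dual polytope. It is a smooth Fano polytope precisely when $\gcd(k,p-q)=1$.

\begin{theorem}\label{thm:triples}
Let $Q$ be a smooth Fano polytope whose vertices are partitioned into triples, each having sum zero and consisting of pairwise inequivalent vertices. Then $Q$ is a free sum of polytopes $Q_3(p,q)$ with $p\not\equiv q\pmod 3$.
\end{theorem}

This is proved in Section~\ref{sec:triples}. It yields all smooth Fano polytopes with an automorphism of order three fixing only the origin (Corollary~\ref{cor:order_three}).

The polytopes $Q_k(\nu,0)$ are vertex-transitive and go back to~\cite{VK85}. Replacing each vertex by $t$ equivalent vertices gives a vertex-transitive polytope $Q_{k,\nu}^{(t)}$ of dimension $tk\nu-k-\nu+1$ (see Example~\ref{eg:wedge}). We call $Q$ \emph{standard} if it is a free sum of copies of one smooth Fano simplex, or of one $Q_{k,\nu}^{(t)}$ with $k,\nu\geq2$ coprime.

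The vertices of a vertex-transitive $Q$ are partitioned by its centred primitive collections (Lemma~\ref{lem:blocks}). Fix one such collection $b$. We shall use three invariants, none of which depends on this choice:
\begin{itemize}
\item $k_Q$ is the cardinality of the set $\{D_v\st v\in b\}$;
\item $\nu_Q$ is the number of centred primitive collections \emph{parallel} to $b$, i.e.\ whose set of classes is a translate of $\{D_v\st v\in b\}$;
\item $n_Q$ is the number of all centred primitive collections.
\end{itemize}

\begin{theorem}\label{thm:main}
There is a function $\nu_0$ such that a vertex-transitive smooth Fano polytope $Q$ is standard whenever $k_Q\leq3$ or $\nu_Q\geq\nu_0(k_Q)$.
\end{theorem}

\begin{corollary}\label{cor:picard}
Let $Q$ be vertex-transitive with $k_Q=k$, and let $X_Q$ have Picard number $n_Q+r$. If $n_Q\geq\nu_0(k)(2k+1)^{kr}$ then $Q$ is standard.
\end{corollary}

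Sections~\ref{sec:edges} and~\ref{sec:transport} contain the preparations. Parallel collections are studied in Section~\ref{sec:parallel}, and the proofs are completed in Section~\ref{sec:transitive}. Theorem~\ref{thm:main} falls short of a full classification: the case $k_Q\geq4$ with $\nu_Q<\nu_0(k_Q)$ is not settled here.

\section{Edge vectors}\label{sec:edges}
This section sets up coordinates on the dual polytope, and records the restrictions that smoothness places on its edges.

Embed $M$ in $\Z^V$ by evaluation on the vertices, so that $\Pic(X_Q)=\Z^V/M$. Let $\1$ be the all-ones vector. The dual of $Q$ is a translate of:
\[P=P(M):=(\1+M_\R)\cap\R^V_{\geq0}.\]
For $y\in P$ put $F_y:=\{v\st y_v=0\}$. Call a sublattice $M\subset\Z^V$ \emph{smooth} if $P(M)$ is bounded and the projection $M\to\Z^{F_y}$ is an isomorphism for every vertex $y$. The lattice of a smooth Fano polytope is smooth.

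Let $M$ be smooth and let $y$ be a vertex of $P$. The \emph{edge vectors} at $y$ are the preimages $m^v\in M$ of the unit vectors $e_v$, $v\in F_y$. They form a basis of $M$, and comparing entries on $F_y$ gives:
\begin{equation}\label{eq:balance}
\sum_{v\in F_y}m^v=\1-y.
\end{equation}
In particular $y$ is integral, so each coordinate which is non-constant on $P$ attains the value zero. Hence a smooth lattice on which no coordinate vanishes comes from a smooth Fano polytope.

Follow the edge with edge vector $m$ from $y$ to its other end $y'$. Exactly one coordinate $w$ drops to zero. Since $-m$ is an edge vector at $y'$ we have $m_w=-1$, and the edge has length $y_w$. The edge vectors at $y'$ are:
\begin{equation}\label{eq:pivot}
-m\qquad\text{and}\qquad m'+m'_w\,m,
\end{equation}
where $m'$ runs over the remaining edge vectors at $y$. We call $w$ a \emph{unit} of $y$ if $y_w=1$. The next lemma is a dual form of familiar facts about neighbouring facets of $Q$; cf.~\cite{VK85,Obr07}.

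\begin{lemma}\label{lem:edges}
Let $Q$ be a smooth Fano polytope, and let $m$ be an edge vector at a vertex $y$ of $P$.
\begin{enumerate}
\item[(a)] If $y_w\leq2$ then $m_w\geq-1$.
\item[(b)] The vector $m$ is negative on at most one unit. If there is such a unit then $y+m$ is a vertex.
\item[(c)] If $m$ is negative on no unit, then it is negative on at most one $w$ with $y_w=2$.
\item[(d)] On each unit some edge vector at $y$ is positive, and some is negative.
\end{enumerate}
\end{lemma}
\begin{proof}
The length of the edge is a positive integer, only one coordinate drops to zero, and its entry is $-1$. This gives (a)--(c). By~\eqref{eq:balance} the entries of the edge vectors at a unit sum to zero. They do not all vanish, because the edge vectors span $M$.
\end{proof}

We shall also need to merge coordinates.

\begin{lemma}\label{lem:merge}
Let $M\subset\Z^V$ be smooth. Let $V\to\bar V$ be a map whose fibres all have cardinality $t\geq1$, and let $s\colon\Z^V\to\Z^{\bar V}$ be summation over the fibres. Suppose that averaging over the fibres maps $M_\R$ into itself. Then $\bar M:=s(M)$ is smooth, and $s(P(M))=tP(\bar M)$.
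\end{lemma}
\begin{proof}
Clearly $s(P(M))\subset tP(\bar M)$. Given $Y\in tP(\bar M)$, spread each coordinate evenly over its fibre. By assumption this gives a point $y\in P(M)$, so equality holds. The set $F_y$ is the preimage of $F_Y$, and $M\to\Z^{F_y}$ is surjective. Hence $\bar M\to\Z^{F_Y}$ is surjective. It is injective when $Y$ is a vertex.
\end{proof}

\begin{example}\label{eg:wedge}
Conversely let $\bar M$ be smooth, and put $M:=s^{-1}(\bar M)$. A vertex of $P(M)$ is obtained from a vertex of $tP(\bar M)$ by placing each non-zero coordinate on a single element of its fibre. It follows that $M$ is smooth. This is an iterated simplicial wedge. Applied to $Q_k(\nu,0)$ it defines $Q^{(t)}_{k,\nu}$. Permutations of the rows, the columns, and the elements of a fibre show that standard polytopes are vertex-transitive.
\end{example}

\section{Transportation polytopes}\label{sec:transport}
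We now explain how to recognise the polytopes $Q_k(p,q)$. Their duals are flow polytopes of quivers with the canonical weight, as in~\cite{AH99}, and the following is the usual non-degeneracy criterion for such polytopes.

\begin{lemma}\label{lem:coprime}
The lattice $M_k(p,q)$ defined by the homogeneous form of~\eqref{eq:transport} is smooth if and only if $\gcd(k,p-q)=1$.
\end{lemma}
\begin{proof}
After changing the signs of the last $q$ columns, $M_k(p,q)$ is the cycle lattice of the complete bipartite graph on the rows and columns. A point of $P$ is a vertex if and only if its support is a forest. By considering fundamental cycles we see that the lattice is smooth exactly when all these forests are spanning trees.

A connected component of the support contains a non-empty set $S$ of rows, and~\eqref{eq:transport} gives $k\mid|S|(p-q)$. If $\gcd(k,p-q)=1$ then $|S|=k$, so the support is connected.

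Suppose that $g:=\gcd(k,p-q)>1$, and assume that $p\geq q$. Place the last $2q$ columns entirely in the first row. If $p>q$, fill the remaining columns with a block diagonal matrix having two constant blocks, one of them of size $k/g\times(p-q)/g$. We obtain a point of $P$ with disconnected support, and hence a vertex with disconnected support.
\end{proof}

From now until the end of Section~\ref{sec:parallel} we assume that $V$ is partitioned into sets of cardinality $k\geq2$, called \emph{blocks}, each having sum zero and consisting of pairwise inequivalent vertices. The \emph{roots} of a block $b$ are the vectors $e_v-e_w$ with $v\neq w$ in $b$. They generate a lattice $\Lambda_b$. Our assumptions say that $M\subset\Lambda:=\bigoplus_b\Lambda_b$, and that $M$ contains no root. Every point of $P$ has sum $k$ on each block. Let:
\[\varphi\colon\Lambda\longrightarrow\Omega:=\Lambda/M.\]
For a vertex $y$, the lattice $\Lambda$ is the direct sum of $M$ and the kernel of $\Lambda\to\Z^{F_y}$. Choosing $w_b\in b$ with $y_{w_b}>0$ in each block, we obtain the following basis of $\Omega$:
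\begin{equation}\label{eq:basis}
\{\varphi(e_v-e_{w_b})\st b\text{ a block},\ v\in b\setminus\{w_b\},\ y_v>0\}.
\end{equation}
A set of blocks \emph{splits off} if $M=M'\oplus M''$, where $M'$ is supported on these blocks and $M''$ on the others. Then $P=P(M')\times P(M'')$, and $Q$ is the corresponding free sum.

\begin{lemma}\label{lem:recognise}
Suppose that $\varphi$ is injective on $\Lambda_T$ for some block $T$, and that every root has the same image as some root of $T$. Then $Q$ is unimodularly equivalent to some $Q_k(p,q)$, with the blocks as columns.
\end{lemma}
\begin{proof}
Identify $\Omega$ with $\Lambda_T$, and write $f_1,\ldots,f_k$ for the unit vectors of $T$. Fix an element $w$ of a block $b$. The images of $e_v-e_w$, $v\in b\setminus\{w\}$, are $k-1$ distinct roots whose differences are roots. Hence they are the vectors $\varepsilon_b(f_j-f_i)$, $j\neq i$, for some $i$ and some sign $\varepsilon_b$. Number the elements of $b$ accordingly, with $w$ receiving the number $i$. Then $\varphi(m)=\sum_b\varepsilon_b\sum_jm_{jb}f_j$, and the kernel of this map is $M_k(p,q)$.
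\end{proof}

\section{The classification for triples}\label{sec:triples}
Throughout this section $k=3$. At a vertex $y$ of $P$ we call a block \emph{whole}, \emph{split} or \emph{flat} according as its values are $(3,0,0)$, $(2,1,0)$ or $(1,1,1)$. The elements of a split block $A$ are written $A_0,A_1,A_2$, where $A_j$ has value $j$ at $y$.

The \emph{home} of an edge vector $m^v$ is the block containing $v$. An edge vector \emph{involves} a block if it is non-zero there. By Lemma~\ref{lem:edges}(a),(b) its restriction to such a block is a root $e_j-e_i$, and we say that it \emph{moves} $i\to j$. The possibilities are as follows.
\begin{itemize}
\item A whole block is involved only if it is the home.
\item On a split home $A$ the move is $A_1\to A_0$ or $A_2\to A_0$.
\item On any other split block $A$ the move is $A_1\to A_2$ or $A_2\to A_1$.
\end{itemize}
Since $M$ contains no root, every edge vector involves at least two blocks. We shall repeatedly use a special case of~\eqref{eq:pivot}:
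\begin{equation}\label{eq:sum}
\parbox{0.82\textwidth}{If $m$ and $m'$ are edge vectors at $y$, and some unit is decreased by $m$ and increased by $m'$, then $m+m'$ is an edge vector at the vertex $y+m$.}
\end{equation}

\begin{lemma}\label{lem:flatten}
Let $m$ have split home $A$ and move $A_2\to A_0$. Then $y+m$ is a vertex at which $A$ is flat.
\end{lemma}
\begin{proof}
In a second block $m$ decreases a coordinate of value at most two. By Lemma~\ref{lem:edges}(c) it must decrease a unit, so $y+m$ is a vertex.
\end{proof}

Let $T$ be flat at $y$. An edge vector involving $T$ is called \emph{plain} if its home is whole and it involves no third block. The key observation is the following.

\begin{lemma}\label{lem:plain}
Every edge vector involving a flat block is plain.
\end{lemma}
\begin{proof}
Let $T=\{i,j,h\}$ be flat. Assume that $m$ moves $i\to j$ and is not plain. Then $m$ involves a block $A\neq T$ which is not whole. Since $i$ is the only unit decreased by $m$, the block $A$ is split and $m$ decreases $A_2$.

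Let $m'$ be any edge vector increasing $i$. We claim that $m'$ moves $j\to i$ and is not plain. It decreases a unit in $T$, so it does not decrease $A_1$, and hence does not increase $A_2$. Thus the edge vector $m+m'$ at $y+m$ is negative on $A_2$, which is a unit there. It is therefore non-negative on the unit $h$, and so $m'$ moves $j\to i$.

Suppose that $m'$ is plain, and let $x$ be the element of its home with $y_x=3$. By~\eqref{eq:sum}, $m+m'$ is also an edge vector at $y+m'$. It vanishes on $T$, and is negative on no unit of $y+m'$. But it is negative on both $A_2$ and $x$, which have value two at $y+m'$. This contradicts Lemma~\ref{lem:edges}(c) and proves the claim.

Such an $m'$ exists by Lemma~\ref{lem:edges}(d). Applying the claim to $m'$ in place of $m$, every edge vector increasing $j$ moves $i\to j$. Hence no edge vector moves $h\to i$ or $h\to j$, contrary to Lemma~\ref{lem:edges}(d).
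\end{proof}

\begin{proposition}\label{prop:flat}
If some block is flat at some vertex of $P$, then $Q$ has a free summand $Q_3(p,q)$ formed by a set of blocks.
\end{proposition}
\begin{proof}
Let $T$ be flat at $y$. Let $m$ involve $T$, let $b$ be its home, and let $m'$ be the other edge vector with home $b$. We first show that $m'$ involves $T$.

Assume not. At $y':=y+m$ both $b$ and $T$ are split, and both $m'$ and $-m$ are edge vectors. By Lemma~\ref{lem:flatten}, $y'':=y'+m'$ is a vertex at which $b$ is flat. The coordinate which drops to zero along this edge lies outside $b\cup T$, where $m$ vanishes. Hence $-m$ is still an edge vector at $y''$. It involves the flat block $b$ and has the split home $T$, contradicting Lemma~\ref{lem:plain}.

Let $\mathcal{S}$ consist of $T$ and the homes of the edge vectors involving $T$. The edge vectors with home in $\mathcal{S}$ are supported on $\mathcal{S}$, and all the others vanish on $\mathcal{S}$. So $\mathcal{S}$ splits off.

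Let $\alpha$ and $\alpha'$ be the restrictions of $m$ and $m'$ to $T$. They are distinct, as otherwise $m-m'\in M$ would be a root. Neither increases the unit that the other decreases: by~\eqref{eq:sum} we would obtain an edge vector $m+m'$ with entry $-2$ on a coordinate of value two. Therefore $\alpha-\alpha'$ is a root. The roots of $b$ have images $\pm\varphi(\alpha)$, $\pm\varphi(\alpha')$, $\pm\varphi(\alpha-\alpha')$, and $\varphi$ is injective on $\Lambda_T$ by~\eqref{eq:basis}. Now apply Lemma~\ref{lem:recognise} to $\mathcal{S}$.
\end{proof}

\begin{proposition}\label{prop:no_flat}
If no block is flat at any vertex of $P$, then $Q$ again has a free summand $Q_3(p,q)$ formed by a set of blocks.
\end{proposition}
\begin{proof}
For a split block $A$ let $m^A$ be the edge vector with home $A$. By Lemma~\ref{lem:flatten} it moves $A_1\to A_0$, and this holds at every vertex. There are three steps.
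\begin{enumerate}
\item\emph{At every vertex $y$ the split blocks come in pairs.}
Let $B\neq A$ be involved by $m^A$. Then $B$ is split, and $m^A$ moves $B_2\to B_1$. At $y+m^A$ the unit of $B$ is $B_2$, and the edge vector with home $B$ is $m^B+cm^A$, where $c=m^B_{A_1}$. Its entry at $B_2$ is $-c$, and must equal $-1$. Hence $m^B$ moves $A_2\to A_1$.

If $m^A$ involved a third block $C$, then $C_2$ would also be a unit at $y+m^A$. Since $m^B$ does not decrease $C_1$, it does not increase $C_2$. So $m^A+m^B$ would be negative on the two units $B_2$ and $C_2$, which is impossible. Thus $m^A$ involves only $A$ and $B$, and the same argument applies to $m^B$. We call $A$ and $B$ \emph{partners}. Since $m^A,m^B\in M$ we have:
\begin{equation}\label{eq:partners}
\begin{aligned}
\varphi(e_{A_0}-e_{A_1})&=\varphi(e_{B_2}-e_{B_1}),\\
\varphi(e_{A_2}-e_{A_1})&=\varphi(e_{B_0}-e_{B_1}).
\end{aligned}
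\end{equation}
So the roots of two partners have the same images.

\item\emph{An edge vector $m$ involving $A$ or its partner $B$ involves only $A$, $B$ and its home.}
By Step~1 we may assume that the home is whole. Suppose that $m$ involves a further split block $C$.

First let $m$ decrease $A_1$ or $B_1$, say $A_1$. Then it moves $C_2\to C_1$, and $m+m^B$ is an edge vector at $y+m$ which is negative on the unit $C_2$. It is also negative on the unit of $B$ at $y+m$, which is $B_2$ if $m$ involves $B$, and $B_1$ otherwise. This contradicts Lemma~\ref{lem:edges}(b).

Otherwise we may assume that $m$ moves $A_2\to A_1$ and does not increase $B_2$. Then $m+m^A$ is an edge vector at $y+m^A$ which is negative on the unit $B_2$. It is therefore negative on no unit outside $A\cup B$, and so $m$ is negative on no unit of $y$. But then $m$ decreases both $A_2$ and $C_2$, contradicting Lemma~\ref{lem:edges}(c).

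\item\emph{Splitting off.}
Fix a vertex $y$. Some block is split, since an edge vector involves two blocks. Fix partners $A,B$. Let $m$ involve $A$ or $B$ and have whole home $b$, and let $m'$ be the other edge vector with home $b$. The edge of $m$ has length one or two, so $b$ is split at its other end $y'$. The coordinate which drops to zero lies in $A\cup B$.

By Step~2 and~\eqref{eq:pivot}, the blocks other than $A,B,b$ keep their values, and those which are split keep their partners. Hence the partner of $b$ at $y'$ is $A$ or $B$. The edge vector with home $b$ at $y'$ has the form $m'+cm$, so $m'$ is supported on $A\cup B\cup b$.
\end{enumerate}
As in Proposition~\ref{prop:flat} it follows that $A$, $B$ and all such blocks $b$ together split off. By~\eqref{eq:partners}, applied at $y$ and at the vertices $y'$, their roots all have the same images as those of $A$. By~\eqref{eq:basis} and~\eqref{eq:partners}, $\varphi$ is injective on $\Lambda_A$. Lemma~\ref{lem:recognise} completes the proof.
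\end{proof}

Theorem~\ref{thm:triples} follows from Propositions~\ref{prop:flat} and~\ref{prop:no_flat} and Lemma~\ref{lem:coprime}, by induction on the number of blocks.

\begin{corollary}\label{cor:order_three}
A smooth Fano polytope has an automorphism of order three fixing only the origin if and only if it is a free sum of smooth Fano triangles and of polytopes $Q_3(p,q)$ with $p\not\equiv q\pmod3$.
\end{corollary}
\begin{proof}
The orbits of such an automorphism on $V$ are triples with sum zero. If two vertices of an orbit $b$ are equivalent then all three are. In that case $\Lambda_b\subset M\subset\Lambda$, so $b$ splits off a triangle. Theorem~\ref{thm:triples} applies to what remains. For the converse, permute the three rows cyclically.
\end{proof}

\section{Polytopes with many parallel blocks}\label{sec:parallel}
We return to arbitrary $k\geq2$. Two blocks are \emph{parallel} if their sets of divisor classes are translates of one another. Our aim is the following.

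\begin{theorem}\label{thm:parallel}
For each $k$ there is an integer $\nu_0(k)$ with the following property. If every parallel class consists of exactly $\nu\geq\nu_0(k)$ blocks, then $Q$ is a free sum of polytopes $Q_k(p,q)$, with the blocks as columns.
\end{theorem}

The translations identify the elements of parallel blocks. This gives a map $V\to\bar V$ with fibres of cardinality $\nu$, and $\bar V$ has one block for each parallel class. The map $\varphi$ factors through the summation map $s$; we use the same letter for the induced map. In particular averaging preserves $M_\R$, so $\bar M$ is smooth by Lemma~\ref{lem:merge}.

Let $r$ be the rank of $\Omega$, and let $U\subset\Omega\setminus\{0\}$ be the set of images of roots. Fix a vertex $\bar y$ of $P(\bar M)$, and let $\B_0\subset U$ be its basis~\eqref{eq:basis}. Since $P(\bar M)\subset[0,k]^{\bar V}$, the edge vectors have entries in $[-k,k]$. Hence:
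\begin{equation}\label{eq:bounded}
\text{for }v\in b\text{, the }\B_0\text{-coordinates of }\varphi(e_v-e_{w_b})\text{ lie in }[-k,k].
\end{equation}
Finally let $c\in\Omega/k\Omega$ be the class of $\varphi(kZ-\nu\1)$, where $Z\in\Z^{\bar V}$ has sum $\nu$ on each block. This class does not depend on $Z$.

\begin{lemma}\label{lem:bases}
Let $\nu$ be sufficiently large in terms of $k$. Let $\B\subset U$ consist of $r$ linearly independent vectors, at most $k$ of which lie outside $\B_0$. Then $\B$ is a basis of $\Omega$, and every coordinate of $c$ in this basis is non-zero modulo $k$.
\end{lemma}
\begin{proof}
We construct a vertex of $P$ whose basis~\eqref{eq:basis} is $\B$. For $u\in\B_0\cup\B$ choose a root $\alpha_u$ of $\bar V$ with image $u$, taking the one in~\eqref{eq:basis} when $u\in\B_0$. Each block of $\bar V$ contains at most $2k$ of these roots.

Let $C\leq\nu/k$ be a positive integer, to be specified, and put:
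\[Y:=(\nu-kC)\bar y+kC\1\in\nu P(\bar M).\]
All coordinates of $Y$ are integers which are at least $kC$, and those in $F_{\bar y}$ are divisible by $k$. So we can write $Y=kZ+\sum_{u\in\B_0}\theta_u\alpha_u$, with $Z$ integral and $0\leq\theta_u<k$.

Express each of the at most $k$ vectors $u\in\B_0\setminus\B$ as a rational combination of $\B$. By~\eqref{eq:bounded} and Cramer's rule, applied to an integer matrix of size at most $k$, the coefficients are bounded in terms of $k$. Replace $\alpha_u$ by the corresponding combination of roots; this changes $Y$ by an element of $\bar M_\R$. Absorbing multiples of $k$ into the first term, we arrive at:
\[Y'=kZ'+\sum_{u\in\B}\theta'_u\alpha_u\in\nu\1+\bar M_\R,\qquad0\leq\theta'_u<k.\]
Here $Z'$ is integral with sum $\nu$ on each block, and the entries of $kZ'-Y$ are bounded in terms of $k$ alone. We may therefore fix $C=C(k)$ so that all entries of $Z'$ are at least $2k$, and require $\nu\geq kC(k)$.

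Now lift $Y'$ to $\R^V$. For each $v\in\bar V$, take $Z'_v$ of the blocks in the corresponding parallel class and give their copy of $v$ the value $k$. For each $u\in\B$, with $\alpha_u=e_v-e_w$, choose a block concentrated at $w$ and transfer the amount $\theta'_u$ from $w$ to $v$. These blocks can be chosen distinct. The result is a point $y\in P$.

Since $\B$ is independent, no non-zero element of $M_\R$ vanishes on $F_y$. So $y$ is a vertex. The basis~\eqref{eq:basis} at $y$ consists of those $u\in\B$ with $\theta'_u\neq0$, and it has $r$ elements. Hence $\B$ is a basis and no $\theta'_u$ is zero. Finally $\varphi(kZ'-\nu\1)=-\sum\theta'_uu$, so the coordinates of $c$ are the $-\theta'_u$.
\end{proof}

The rest of the argument combines two classical devices: the maximality of the root system $A_{k-1}$ among unimodular systems (cf.~\cite{Hel57}), and the pigeonhole principle modulo $k$.

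\begin{proof}[Proof of Theorem~\ref{thm:parallel}]
Fix a block $b$. The points $a_v:=\varphi(e_v-e_{w_b})$, $v\in b$, are distinct. Let $W\subset\Omega_\R$ be their span, and let $I\subset b$ index a maximal affinely independent subset. Choose $\B'\subset\B_0$ spanning a complement $W'$ of $W$. For a spanning tree $\tau$ on $I$, let $\B_\tau$ consist of $\B'$ and of one difference $a_i-a_j$ for each edge $ij$ of $\tau$.

Lemma~\ref{lem:bases} applies to $\B_\tau$, and to every independent set obtained from it by exchanging one vector for some $u\in U$. Hence the $\B_\tau$-coordinates of $u$ lie in $\{0,\pm1\}$. After changing signs in the basis, write $u=u_1+\cdots+u_l$, and let $c_1,\ldots,c_l$ be the corresponding coordinates of $c$. Exchanging $u_j$ for $u$ turns $c_i$ into $c_i-c_j$ for $i\neq j$. So the $c_i$ are non-zero and pairwise distinct modulo $k$. Thus:
\begin{equation}\label{eq:short}
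\text{every }u\in U\text{ has at most }k-1\text{ non-zero }\B_\tau\text{-coordinates.}
\end{equation}

Write $u=z+z'$ with $z\in W$ and $z'\in W'$. Then $z=\sum_{i\in I}\lambda_ia_i$, where the $\lambda_i$ are integers with sum zero. Suppose that $z\neq0$, and put $J:=\{i\st\lambda_i>0\}$. Choose $\tau$ with exactly one edge between $J$ and $I\setminus J$. The coordinate of $u$ on this edge is $\pm\sum_{i\in J}\lambda_i$. So this sum is one, and $z=a_i-a_j$ for some $i\neq j$ in $I$.

It follows that $I=b$. Indeed, for $v\in b\setminus I$ and $h\in I$ we would have $a_v-a_h=a_i-a_j$ with $j\neq h,i$. But then $a_v-a_j=a_h+a_i-2a_j$ would not be of the required form.

Suppose that both $z=a_i-a_j$ and $z'$ are non-zero. Take for $\tau$ a path from $j$ to $i$ through all $k$ elements of $b$. Then $u$ has at least $k$ non-zero coordinates, contrary to~\eqref{eq:short}. Hence each $u\in U$ either lies in $W'$ or is the image of a root of $b$.

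Two roots $e_v-e_w$ and $e_{v'}-e_w$ differ by a root, so their images cannot lie one in $W$ and one in $W'$. Therefore each block maps entirely into $W$ or entirely into $W'$. The blocks of the first kind split off, and Lemma~\ref{lem:recognise} applies to them. They are precisely the blocks whose image spans $W$. Since $b$ was arbitrary, the theorem follows.
\end{proof}

\section{Vertex-transitive polytopes}\label{sec:transitive}
It remains to find the blocks. The disjointness in the next lemma was observed in~\cite{CFH14}.

\begin{lemma}\label{lem:blocks}
The centred primitive collections of a vertex-transitive smooth Fano polytope partition its vertices, and are permuted transitively by its automorphisms.
\end{lemma}
\begin{proof}
Every smooth projective fan has a centred primitive collection~\cite[Proposition~3.2]{Bat91}, so by transitivity every vertex lies in one. If $b$ and $b'$ both contain $v$, then $-v$ lies in the relative interiors of the cones over the faces $b\setminus\{v\}$ and $b'\setminus\{v\}$. Hence $b=b'$.
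\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The classes of equivalent vertices have a common cardinality $t$. The lattice $M$ contains the kernel of the summation map $s$ over these classes. So $M=s^{-1}(M_0)$, where $M_0:=s(M)$ is smooth by Lemma~\ref{lem:merge}. By transitivity, either $M_0=0$ or no coordinate vanishes on $M_0$. In the first case $Q$ is a free sum of simplices of dimension $t-1$.

In the second case $M_0$ defines a vertex-transitive smooth Fano polytope $Q_0$. It has the same Picard group and the same divisor classes as $Q$, each now occurring once. Since $s(P(M))=tP(M_0)$, a subset of $V$ spans a proper face exactly when the equivalence classes that it contains entirely span a proper face of $Q_0$. Hence the centred primitive collections of $Q$ are the preimages of those of $Q_0$, and the three invariants are unchanged.

By Lemma~\ref{lem:blocks} we may take these collections as the blocks of $Q_0$. They have cardinality $k=k_Q\geq2$, and every parallel class has $\nu=\nu_Q$ members. Then $Q_0$ is a free sum of polytopes $Q_k(p,q)$, with the blocks as columns. For $k=3$ this is Theorem~\ref{thm:triples}, and for $\nu\geq\nu_0(k)$ it is Theorem~\ref{thm:parallel}. For $k=2$ it is the theorem of~\cite{VK85} quoted in Section~\ref{sec:introduction}: the del Pezzo polytopes are the $Q_2(2j+1,0)$, and a segment cannot occur because its vertices are equivalent.

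When $k\geq3$ the columns of $Q_k(p,q)$ fall into parallel classes of sizes $p$ and $q$. Blocks in different summands are not parallel, and $p\neq q$ by Lemma~\ref{lem:coprime}. So one of $p,q$ is zero. For every $k$, then, each summand is $Q_k(\nu,0)$, and $Q$ is a free sum of copies of $Q^{(t)}_{k,\nu}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:picard}]
We may assume that $k\geq2$ and pass to $Q_0$. The lattice $\Omega$ has rank $|V|-n_Q-d=r$. By~\eqref{eq:bounded}, each parallel class is determined by a set of $k$ lattice points in $[-k,k]^r$. There are thus at most $(2k+1)^{kr}$ classes, and so $\nu_Q\geq\nu_0(k)$.
\end{proof}

Two questions remain. Is every vertex-transitive smooth Fano polytope standard? More generally, does Theorem~\ref{thm:triples} hold for blocks of any common cardinality $k$, with summands $Q_k(p,q)$? By the proof of Theorem~\ref{thm:main}, a positive answer to the second question would settle the first. The first undecided case is $k=4$, where Lemma~\ref{lem:edges}(a) no longer forces an edge vector to restrict to a root on each block that it involves.

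\end{document}
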